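# Integrable KdV Systems with Recursion Operators of Degree Four: Any Number of Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-triangular, genuinely nonlinear KdV systems with a recursion operator of degree four are classified for any number of components, when the leading matrices are invertible and diagonalizable. The recursion operators and a bi-Hamiltonian formulation are given.

Gürses and Karasu [1] sorted coupled Korteweg–de Vries (KdV) systems by the type $(m,n)$ of their recursion operator, that is, by the highest powers of $D$ and $D^{-1}$ in it. In [2] they turned to type (4,1). They found the recursion operator and a Hamiltonian pair for a two-component Drinfeld–Sokolov (DS) system [3], and left open the classification for an arbitrary number $N$ of components. Such operators were then derived from Lax pairs [4]. Two-component systems have since been classified by the Painlevé test [5] and by symmetries [6], most completely, in the homogeneous case, by Mikhailov, Novikov and Wang [7]. For arbitrary $N$, the lists known to us assume scalar dispersion [8], or rotational invariance and homogeneity [9,10].

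Here we classify type (4,1) for all $N$, with no symmetry assumption and with arbitrary linear first-derivative terms. We consider
$$q_t=F=b\,q_{xxx}+s(q,q_x)+\chi q_x,\qquad q\in V=\mathbb C^N,\tag{1}$$
where $b,\chi$ are constant matrices and $s$ is bilinear. The terms with $b$ and $s$ form the *principal part*. We assume that $b$ is invertible and diagonalizable.

The system is *triangular* if a subspace $0\ne I\ne V$ contains $bI$, $\chi I$, $s(I,V)$ and $s(V,I)$. Equivalently, some linear functions of $q$ obey a smaller closed system. Let $A_p$ be the block-diagonal part of $s(p,\cdot)$ with respect to the eigenspaces of $b$. The system is *genuinely nonlinear* if some $A_p$ is not nilpotent. For diagonal $b$ with distinct entries, this says that some $q^i_t$ contains a term $q^jq^i_x$. Systems related by affine changes of $q$, scalings of $t$ and Galilean transformations are called *equivalent*.

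Give $q$ weight 2 and $D$ weight 1. We look for solutions of $R_t=[F',R]$, with $F'$ the linearization of $F$, of the form
$$R=aD^4+\sum_{j=0}^3 r_jD^j+\sum_\nu K_\nu D^{-1}\gamma_\nu .\tag{2}$$
The coefficients are differential polynomials, all terms have weight at most 4, and no $\gamma_\nu$ contains $q_{xxx}$. This includes the ansatz of [2] and also allows terms such as $qD^{-1}q_x$.

**Theorem 1.** *A non-triangular, genuinely nonlinear system (1) has a recursion operator (2) with invertible, diagonalizable $a$ if and only if it is equivalent to*
$$u_t=-u_{xxx}+6uu_x+6P(v)_x,\qquad v_t=2v_{xxx}-6uv_x,\qquad v\in\mathbb C^{N-1},\tag{3}$$
*with*
$$\text{(a)}\ \ P=\sum_{j\ge1}(v^j)^2\qquad\text{or}\qquad\text{(b)}\ \ P=v^1+\sum_{j\ge2}(v^j)^2,$$
*or to the three-component system*
$$u_t=-u_{xxx}+6uu_x+6v_x,\quad v_t=2v_{xxx}-6uv_x-12ww_x,\quad w_t=2w_{xxx}-6(uw)_x.\tag{4}$$

Thus there is one system for $N=1$, there are three for $N=3$, and there are two for every other $N$. Case (a) is the vector Hirota–Satsuma (HS) system [11,9,10]. Case (b) is a limit of (a), and for $N=2$ it is the DS system. System (4) is the third Gelfand–Dickey flow [12] of $L=(D^2-u)^2+i(wD+Dw)+v$. Our main claim is the completeness of this list.

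**Corollary.** *Under the same assumptions, the ansatz of [2] admits exactly four systems: KdV, HS, DS and (4). It admits none with $N\ge4$.*

We first give the operators. Put $\mathcal E=D^3-4uD-2u_x$, $P_j=\partial P/\partial v^j$ and $P'=(P_j)$. Let $R$ send $(\phi,\psi)$ to $(R^0,R^1)$, where
$$\begin{aligned}
R^0={}&\phi_{xxxx}-8u\phi_{xx}-12u_x\phi_x+(16u^2-8u_{xx}+16P)\phi-2(D^2-4u)(P'\psi)\\&-8P'\psi_{xx}-4P'_x\psi_x+2u_tD^{-1}\phi+4u_xD^{-1}(u\phi+P'\psi),\\
R^1={}&-4\mathcal E\psi_x+16P\psi+10v_x\phi_x+12v_{xx}\phi+2v_tD^{-1}\phi\\&+4v_xD^{-1}(u\phi+P'\psi)-8\sum_jP_jD^{-1}(v^j_x\psi-\psi^jv_x),
\end{aligned}\tag{5}$$
and let
$$J=\begin{pmatrix}\frac14D^{-1}\mathcal ED^{-1}&-\frac12D^{-1}P'\\[2pt]-\frac12P'^TD^{-1}&\frac12P''D\end{pmatrix}.$$

**Theorem 2.** *For every $P$ of degree at most two, (5) is a hereditary recursion operator of (3). The flows $F_0=q_x$, $F_1=F$, $F_{n+2}=RF_n$ are local and commute. The operators $J$ and $JR$ are skew-adjoint and closed, and $JF_n=\delta\mathcal H_n$ with local conserved functionals $\mathcal H_n$.*

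So (3) has the bi-Hamiltonian form $JF=\delta\mathcal H_1$, $JRF=\delta\mathcal H_3$. For $N=2$ and $P=v$, (5) is the operator of [2], and $-(4J)^{-1}$ is their first Hamiltonian operator.

We use the symbolic method [13,14] and the resonance arguments of [15]. Nonlocal tensors are represented by their rational symbols. Write $\Omega(k)=bk^3+\chi k$.

**Lemma 1.** *Let a functional, vector field or other tensor be invariant under (1). Count its indices and its factors $q$ as arguments. If its part of lowest degree in $q$ has at least three arguments, the tensor is zero.*

*Proof.* That part is invariant under the linear flow. So its symbol, a function on $k_1+\dots+k_n=0$, is annihilated by the sum of the $\Omega(k_i)$ acting on the separate arguments. The determinant of this sum has as leading part a product of forms $\sum\beta_ik_i^3$ with all $\beta_i\ne0$. For $n\ge3$ none of them vanishes identically. ∎

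*Proof of Theorem 2.* First let $P=v\cdot v$. Put $\mathcal D=\partial_t-2D^3+6uD$, so that $\mathcal Dv=0$ and $\mathcal D(fg)=(\mathcal Df)g+f\mathcal Dg-6(f_xg_x)_x$. Expansion gives
$$\begin{aligned}\mathcal E_t+\mathcal E(2D^3-6Du)-(2D^3-6uD)\mathcal E&=-24P_xD-12P_{xx},\\ \mathcal E_t+\mathcal E(-D^3+6uD)-(-D^3+6Du)\mathcal E&=-24P_xD-12P_{xx}.\end{aligned}\tag{6}$$
The linearized system and its adjoint are
$$\phi_t=(-\phi_{xx}+6u\phi+12v\cdot\psi)_x,\qquad \mathcal D\psi=-6v_x\phi,$$
$$\alpha_t=-\alpha_{xxx}+6u\alpha_x+6v_x\cdot\beta,\qquad \beta_t=2\beta_{xxx}-6(u\beta)_x+12v\alpha_x .$$
As Fuchssteiner did for the HS system [16], we factor $R$ through the adjoint system. With $W=D^{-1}(\beta v^T-v\beta^T)$, define
$$\Theta(\alpha,\beta)=\big(\mathcal E\alpha-4v\cdot\beta_x-2v_x\cdot\beta,\ \ -\mathcal E\beta-4v\alpha_x-2v_x\alpha+4Wv\big).$$
This is a Clifford reduction of the matrix KdV operator of [17]. We show that $J_t+JF'+F'^*J$ and $\Theta_t-F'\Theta-\Theta F'^*$ vanish. Both are skew-adjoint, so it suffices to check their $v$-rows and $uu$-entries.

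For $J$, put $\Phi=D^{-1}\phi$. Then $\alpha_x=\frac14\mathcal E\Phi-v\cdot\psi$ and $\beta=\psi_x-v\Phi$, and
$$\beta_t-2\beta_{xxx}+6(u\beta)_x=-v(\mathcal D\Phi+6u_x\Phi)=12v\alpha_x .$$
By (6), the $uu$-entry is $\frac14D^{-1}(-24P_xD-12P_{xx})D^{-1}+3D^{-1}P_x+3P_xD^{-1}=0$.

For $\Theta$, we have $\mathcal DW=-6(\beta_xv_x^T-v_x\beta_x^T)$ and
$$\begin{aligned}
\mathcal D(\mathcal E\beta)&=12\mathcal E(v\alpha_x)-24P_x\beta_x-12P_{xx}\beta,\\
\mathcal D(4v\alpha_x+2v_x\alpha)&=-12\mathcal E(v\alpha_x)+6v_x\mathcal E\alpha+24v(v_x\cdot\beta)_x+12v_x(v_x\cdot\beta),\\
\mathcal D(4Wv)&=-24P_x\beta_x-12P_{xx}\beta+24v_x(v\cdot\beta)_x+24v(v_x\cdot\beta)_x .
\end{aligned}$$
The third line minus the first two is $-6v_x$ times the first component of $\Theta(\alpha,\beta)$, as required. In the $uu$-entry the cross terms give $12D(4PD+P_x)-48PD^2-36P_xD=24P_xD+12P_{xx}$, which cancels (6).

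Hence $4\Theta J$ is a recursion operator. It equals (5), as one sees by inserting
$$4\alpha=\phi_x-2u\Phi-2D^{-1}(u\phi+2v\cdot\psi),\qquad W=\psi v^T-v\psi^T-D^{-1}(\psi v_x^T-v_x\psi^T).$$

Suppose $F_n$ is a local symmetry, of odd weight and covariant under $O(N-1)$. The integrands in (5) are its pairings with the adjoint solutions $(1,0)$, $(u,2v)$ and $(0,Cv_x)$, where $C^T=-C$. So they are conserved densities. Their linear and quadratic parts are combinations of $u_{2j+1}$, of $u_iu_j$ and $v_i\cdot v_j$ with $i+j$ odd, and of $v_{2j+1}\wedge v_1$, where subscripts count derivatives. All of these are total derivatives. By Lemma 1 so are the integrands, and $F_{n+2}$ and $JF_n$ are local.

The linear parts of $F_n$ and $JF_n$ are diagonal, of odd and even order respectively. Lemma 1 therefore annihilates $[F_m,F_n]$ and the exterior derivative of $JF_n$. It also annihilates the Nijenhuis torsion of $R$ and the exterior derivatives of $J$ and $JR=4J\Theta J$, which have three indices.

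If $P''$ is invertible, an affine change gives $P=v\cdot v+\text{const}$. This adds a constant to $R$ and preserves the span of the $F_n$. All the assertions are polynomial identities in the coefficients of $P$, so they hold for every $P$. ∎

For $P=z+y^2$, the substitution $v=z+y^2$, $w=y_x$ takes (3) to (4). It carries (5) to the following operator on $(\phi,\psi,\varphi)$. Here $R^0,R^1$ are taken with $P=v$ and with $u_t,v_t$ from (4):
$$\begin{aligned}
\tilde R^0={}&R^0+24w\varphi+16w_xD^{-1}\varphi,\\
\tilde R^1={}&R^1-24w^2\phi+32w\varphi_{xx}+48w_x\varphi_x+32(w_{xx}-2uw)\varphi+8(\mathcal Ew)D^{-1}\varphi,\\
\tilde R^2={}&-4D\mathcal E\varphi+16v\varphi+12w\psi+10w\phi_{xx}+22w_x\phi_x+(16w_{xx}-8uw)\phi\\&+2w_tD^{-1}\phi+4w_xD^{-1}(u\phi+\psi)+8v_xD^{-1}\varphi .
\end{aligned}\tag{7}$$

This proves sufficiency in Theorem 1. The listed systems are non-triangular. Indeed, a subspace $I$ containing the $u$-axis contains everything. Any other $I$ lies in $u=0$ and is killed by $P'$, which in (3) forces $I=0$. In (4) it leaves the $w$-axis, which the term $ww_x$ excludes. The rank of $P''$ and the term $u_xw$ distinguish the systems. We now prove necessity.

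**Step 1. The quadratic terms.** The terms of even weight in $R$ form a recursion operator by themselves, so we keep only those. A shift $q\to q+c$ preserves the form (2) and replaces $\chi$ by $\chi+s(c,\cdot)$. Every relation that we prove for $\chi$ therefore holds on all these *backgrounds*.

Let $\xi$ and $\eta$ be the symbols of $D$ on $q$ and on the argument of the operator, and put $\zeta=-\xi-\eta$. The part of $F'$ linear in $q$ is
$$S(p,r)=\eta\,s(p,r)+\xi\,s(r,p).$$
Let $\Lambda(k)=ak^4+a'k^2+a''$ be the constant part of $R$, and let $Y$ be its linear part. The poles of $Y$ lie on $\eta\zeta=0$. Its top-degree part $Y_0$ has at most a simple pole, at $\eta=0$. The recursion equation gives $[\Omega,\Lambda]=0$ and
$$Y(\Omega(\xi)p,r)+Y(p,\Omega(\eta)r)+\Omega(\zeta)Y(p,r)=S(p,\Lambda(\eta)r)-\Lambda(\zeta)S(p,r).\tag{8}$$
We abbreviate this as $\mathbf GY=\mathbf\Delta S$.

The matrices $a$ and $b$ commute. Let $V_i$ be their joint eigenspaces, with eigenvalues $(a_i,b_i)$. Denote the block $V_j\times V_l\to V_i$ by $(j,l\to i)$. On it, the top degree of (8) reads
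$$GY_0=\Delta S,\qquad G=b_j\xi^3+b_l\eta^3+b_i\zeta^3,\qquad \Delta=a_l\eta^4-a_i\zeta^4.\tag{9}$$

**Lemma 2.** *Let $V_{n+1}$ denote the eigenspace with eigenvalues $(-4a_n,-2b_n)$. Up to exchange of the arguments, the only nonzero blocks of $S$ are the following, where $Q$ is symmetric.*

| block | $S(p,r)$ | $G/3b_n$ |
|---|---|---|
| $(n,n\to n)$ | $-\zeta A_pr=-\zeta A_rp$ | $\xi\eta\zeta$ |
| $(n,n+1\to n+1)$ | $(\eta A_p+\xi B_p)r$ | $\xi(\eta^2+\zeta^2)$ |
| $(n,n+2\to n+2)$ | $\frac12(\eta-\zeta)A_pr$ | $-\xi(\eta-\zeta)^2$ |
| $(n+1,n+1\to n)$ | $-\zeta Q(p,r)$ | $\zeta(\xi^2+\eta^2)$ |

*Proof.* Take a nonzero scalar component of $S$, which is a linear form. By (9) and its version with the arguments exchanged, $G/\gcd(G,S)$ divides both $\eta(a_l\eta^4-a_i\zeta^4)$ and $\xi(a_j\xi^4-a_i\zeta^4)$. These are squarefree. So $G/\gcd(G,S)$ has at least two roots, all simple. Each root is of one of three kinds:

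- $\xi=0$, with $V_l=V_i$;
- $\eta=0$, with $V_j=V_i$;
- $\xi\eta\zeta\ne0$, with $a_j\xi^4=a_l\eta^4=a_i\zeta^4$.

The first two kinds together give row 1. The first and third give $\eta=\pm i\zeta$ or $\eta=\zeta$, that is, row 2 or row 3.

Two roots of the third kind can be written as $(\xi,\eta,\zeta)$ and $(\epsilon_1\xi,\epsilon_2\eta,\epsilon_3\zeta)$, with distinct fourth roots of unity $\epsilon_i$. Then $(\xi:\eta:\zeta)=(\epsilon_2-\epsilon_3:\epsilon_3-\epsilon_1:\epsilon_1-\epsilon_2)$. So two of the coordinates have ratio $i$ at one root and $-i$ at the other, which gives row 2 or row 4.

Finally, $S$ must cancel a factor $\zeta$ or a repeated factor of $G$. ∎

**Step 2. Third-order symmetries.** The nonlocal part of the recursion equation is
$$\sum_\nu(K_{\nu,t}-F'K_\nu)\otimes\gamma_\nu+K_\nu\otimes(\gamma_{\nu,t}+F'^*\gamma_\nu)=0 .$$
Put $q=0$ in the second factors. This shows that, for each $r\in V$,
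$$K_r=\sum_\nu K_\nu\,\gamma_\nu(0)r=\kappa q_{xxx}+\sigma(q,q_x)+\lambda q_x$$
is a symmetry. The residue of (9) at $\eta=0$ gives $\kappa=\frac13ab^{-1}A_r$.

Let $\Sigma$ be formed from $\sigma$ as $S$ is from $s$. The top-degree quadratic terms of $[F,K_r]=0$ give
$$G\,\Sigma(p,p')=\xi^3S(\kappa p,p')+\eta^3S(p,\kappa p')+\zeta^3\kappa S(p,p').\tag{10}$$
The linearizations of the two flows commute on each background, so
$$[b,\lambda]=[\kappa,\chi],\qquad [s(c,\cdot),\lambda]=[\sigma(c,\cdot),\chi].\tag{11}$$
By (10) at $\xi=0$, all the $A_p$ commute. By (11), they commute with the diagonal blocks of $\chi$.

Next, *the generalized eigenspaces of $b^{-1}\kappa$ are closed under $s$ and $\sigma$, and products between different ones vanish.* To see this, refine the $V_i$ by these eigenspaces and take a block with $S\ne0$. The three actions of $\kappa$ in (10) commute. So the module generated by the coefficients of $S$ has a one-dimensional quotient, in which $S\neq0$. There (10) becomes
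$$G\Sigma=(\hat\kappa_jb_j\xi^3+\hat\kappa_lb_l\eta^3+\hat\kappa_ib_i\zeta^3)S,$$
where the $\hat\kappa$ are the eigenvalues of $b^{-1}\kappa$. The bracket vanishes at two of the roots found in Lemma 2, and at these the vectors $(\xi^3,\eta^3,\zeta^3)$ are independent. Hence $\hat\kappa_j=\hat\kappa_l=\hat\kappa_i$. The claim for $\sigma$ then follows from (10).

We also need an elementary fact. Put $X=\eta A_p+\xi B_p$ and let $M$ commute with $A_p$. Adding and subtracting the values at $\eta=\pm i\zeta$ shows that
$$\eta^3XM+\zeta^3MX=0\ \text{ at }\ \eta=\pm i\zeta\quad\Longrightarrow\quad B_pM=0,\ \ MB_p=MA_p.\tag{12}$$

**Step 3. Only three eigenspaces occur.** Since the $A_p$ commute, some $A_r$ with $r$ in a single eigenspace $V_0$ is not nilpotent. Take a generalized eigenspace of $b^{-1}\kappa$ with nonzero eigenvalue. As $A_r$ acts on it nontrivially, $r$ has a component in it. So $A_r$ is not nilpotent on $V_0$ itself.

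The product $\frac16A_pr$ on $V_0$ is commutative, and it is associative because the $A_p$ commute. It therefore has an idempotent $e$ and a character $f$ with $f(e)=1$. Rescale $t$ and $R$ so that
$$(b_0,b_1,b_2)=(-1,2,-4),\qquad(a_0,a_1,a_2)=(1,-4,16).$$

Consider the symmetry $\frac12K_e$. For it, $b^{-1}\kappa=\frac16(-1)^nA_e$ on $V_n$ for $n=0,1,2$, and $\kappa=0$ elsewhere. Let $V'\subset V_0\oplus V_1\oplus V_2$ be the generalized eigenspace with eigenvalue 1, and let $V''$ be the sum of the others. Since $e\in V'$, we have $s(e,\cdot)=A_e$, and $A_e$, $\kappa$, $\sigma(e,\cdot)$ all vanish on $V''$.

On $V'$ write $b^{-1}\kappa=1+M$. For $r\in V'\cap V_i$, equation (10) gives
$$G\,(\Sigma-S)(e,r)=b_i\big(\eta^3S(e,Mr)+\zeta^3MS(e,r)\big).$$
On $V_0$ we have $M=0$, because $e$ is idempotent. On $V_2$ the double factor of $G$ forces $M=0$. On $V_1$, (12) turns the right side into $2(\eta^4-\zeta^4)MA_er$. In all three cases $\sigma(e,\cdot)=(1+\frac43M)A_e$.

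Apply (11) with $c=e$ to $p\in V''\cap V_l$, and eliminate $\lambda p$. The component of $\chi p$ in $V'\cap V_i$ is then killed by
$$(b_i-b_l)\left(1+\tfrac43M\right)-b_i(1+M)=-b_l+\text{nilpotent}.$$
So $\chi V''\subset V''$, and non-triangularity gives $V''=0$. Thus $V=V_0\oplus V_1\oplus V_2$, and $A_e=6$ on $V_0$ and $V_2$.

For $r\in V_1$, the coefficient $\kappa$ of $K_r$ vanishes on $V_0$. Use (10) on the blocks $(0,1\to1)$ and $(1,1\to0)$. For $p\in V_0$ and $r,r'\in V_1$ we obtain, on $V_1$,
$$B_pA_r=0,\qquad A_rB_p=A_rA_p,\qquad Q(A_r\,\cdot,\cdot)=0,\qquad A_rA_{r'}=0.\tag{13}$$
The last equation follows from the first two, because $A_e$ is invertible. We write $B=B_e$.

The block $\chi_{00}$ commutes with multiplication in $V_0$, so $f\chi_{00}$ is a multiple of $f$. A Galilean transformation makes it zero, on any background.

**Step 4. Expansion in the linear terms.** Let the subscript $d$ denote the block-diagonal part. Choose $U(k)=1+U_1k^{-2}+U_2k^{-4}+\cdots$, with off-diagonal $U_n$, so that
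$$U^{-1}\Omega U=bk^3+\chi_dk+\mu k^{-1}+\cdots$$
is block diagonal. Then $U^{-1}\Lambda U$ is block diagonal too, and
$$(U_1)_{il}=\frac{\chi_{il}}{b_l-b_i},\qquad (U_2)_{il}=\frac{(\chi U_1-U_1\chi_d)_{il}}{b_l-b_i},\qquad \mu=(\chi U_1)_d .$$
Replace $S$ by $U(\zeta)^{-1}S(U(\xi)\cdot,U(\eta)\cdot)=S+S_1+S_2+\cdots$, expanded in decreasing degree, and do the same with $Y$. In particular
$$S_1(p,r)=\xi^{-2}S(U_1p,r)+\eta^{-2}S(p,U_1r)-\zeta^{-2}U_1S(p,r).$$
Equation (8) now holds block by block, with commuting operators $\mathbf G=G+G_1+\cdots$ and $\mathbf\Delta=\Delta+\Delta_1+\cdots$. Here
$$G_1Y=\xi Y(\chi_d\cdot,\cdot)+\eta Y(\cdot,\chi_d\cdot)+\zeta\chi_dY .$$

Consider a root of $G$ with $\xi\eta\zeta\ne0$. If $\Delta\ne0$ there, the new $S$ is $\mathbf G$ applied to the regular series $\mathbf\Delta^{-1}Y$. In a block with $S=0$ this gives, at the root,
$$S_1=0,\qquad S_2=G_1(S_1/G).\tag{14}$$
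If $\Delta=0$ there, we get instead
$$G_1Y_0=\Delta_1S,\qquad\text{and}\quad G_2Y_0=\Delta_2S\ \text{ if }\ Y_1=S_1=0\text{ on the block}.\tag{15}$$

**Step 5. The equations generated by $u=f(q)$.** Put $h=f\chi_{01}$, and let $\Gamma=fQ$ on $V_1\times V_1$. The background $c\in V_1$ changes $h$ to $h+\Gamma(c,\cdot)$ and $\chi_{10}p$ to $\chi_{10}p+B_pc$. Define three subspaces of $V_1^*$:
$$H=\operatorname{span}\{h,\ \Gamma(c,\cdot)\},\qquad H^-=\{hA_r:r\in V_1\},\qquad \mathcal N=\{g:\ gA_p=-6f(p)g\ \text{ for all }p\in V_0\}.$$
The space $\mathcal N$ is invariant under $\chi_{11}$ and all $A_r$. We go through the blocks in turn.

*(i) Block $(0,2\to0)$.* Here $G=-3\eta(\eta^2-\eta\zeta-\zeta^2)$ and
$$fS_1(e,\cdot)=\big(2\zeta\eta^{-2}+(\eta-\zeta)\zeta^{-2}\big)f\chi_{02}.$$
At the root $\zeta=1$, $\eta=(1+\sqrt5)/2$, both $\Delta$ and the bracket are positive. By (14), $f\chi_{02}=0$.

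*(ii) Block $(0,1\to0)$.* Here $G=3\eta(\eta^2+\eta\zeta+\zeta^2)$. At the two roots of the quadratic factor, $\xi^3=\eta^3=\zeta^3$ and $\Delta\neq0$. So (14) gives
$$0=3\zeta^2fS_1(p,\cdot)=-\eta\big(6f(p)h+hA_p\big)+\xi\big(\Gamma(\chi_{10}p,\cdot)-hB_p\big).$$
Both brackets vanish, on all backgrounds. Hence $H\subset\mathcal N$ and $hB_p=\Gamma(\chi_{10}p,\cdot)$, and the form $\Gamma(\cdot,B\,\cdot)$ is symmetric.

*(iii) Block $(0,0\to1)$.* Here $G=3\zeta(\xi^2+\xi\eta+\eta^2)$. At the two roots of the quadratic factor $\Delta\ne0$, and (14) reads
$$\xi^2A_r\chi_{10}p+\eta^2A_p\chi_{10}r+\zeta^2\big(B_r\chi_{10}p+B_p\chi_{10}r+\chi_{10}A_pr\big)=0 .$$
So the three coefficients are equal. For $g\in\mathcal N$ this gives $g\chi_{10}p=f(p)\,g\chi_{10}e$ and $g(B+6)\chi_{10}e=0$. Varying the background gives
$$gB_p=f(p)\,gB,\qquad gB(B+6)=0 .$$
We now shift $q$ by $\frac16\chi_{10}e$. After this, $\mathcal N\chi_{10}=0$. By (ii), $hB_p=0$.

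*(iv) Block $(1,1\to0)$.* The weight-four part of $R$ is a recursion operator of the principal part. Apply (15) to it on a background $c\in V_1$, so that for this item $\chi=s(c,\cdot)$.

The diagonal blocks of $\chi$ and $a'$ vanish on $V_0$ and are multiples of $A_c$ on $V_1$. By (13), $S_1$, $G_1Y_0$ and $\Delta_1S$ vanish on this block, and hence so does $Y_1$. At the roots $\xi=\pm i\eta$ we have $Y_0=\frac43\eta\zeta Q$ and $\xi^{-1}+\eta^{-1}=-2\zeta^{-1}$. Also $\mu_{00}=-\frac13\chi_{01}\chi_{10}$ and $\mu_{11}=\frac13\chi_{10}\chi_{01}$. Therefore
$$fG_2Y_0(c,c)=\tfrac43\eta\big(f\mu Q(c,c)-2\Gamma(\mu c,c)\big)=-\tfrac43\eta\,\Gamma(c,c)\,\Gamma(c,Bc).$$
On the other hand, $f\Delta_2S(c,c)$ is a constant times $\zeta$. The two roots have different ratios $\eta/\zeta$, so $\Gamma(c,c)\Gamma(c,Bc)=0$ for all $c$. Thus $\Gamma(\cdot,B\,\cdot)=0$. With (iii) and (13) we obtain
$$gB_p=0\quad(g\in H),\qquad gB_p=-6f(p)g\quad(g\in H^-).$$

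*(v) Blocks $(2,2\to0)$ and $(2,2\to1)$.* In the first, $GY_1=\Delta S_1$ with $G=3\zeta(\xi-\eta)^2$ and $fS_1=\frac13\zeta^{-1}hQ$. Since $\Delta$ has only a simple zero at $\xi=\eta$, we get $hQ=0$ on $V_2\times V_2$. Varying the background extends this to all of $H$.

In the second, apply $h$ to (10) for $K_r$ with $r\in V_1$. This shows that $\xi^2+\eta^2$ divides $\zeta^4hA_rQ$. So $H^-$ also kills $Q(V_2,V_2)$.

*(vi) Block $(0,2\to1)$.* Here $G=-3(\eta^3-\eta^2\zeta-\eta\zeta^2-\zeta^3)$. At $\zeta=1$ it has a real root $\eta>1$, where $\Delta>0$. At this root $gS_1(e,\cdot)$ equals $gU_1|_{V_2}$ times
$$-6\eta^{-1}-3(\eta-1)\quad(g\in H),\qquad 6\eta^{-2}-3(\eta-1)=3(1-\eta)\eta^{-2}\quad(g\in H^-).$$
Neither factor is zero. So $H\chi_{12}=H^-\chi_{12}=0$.

*(vii) Block $(0,1\to1)$.* Let $g\in H$, $j=g\chi_{11}$ and $\tau=f(a'e)$. At $\eta=\pm i\zeta$ we have $Y_0=-\frac43(\eta-\zeta)S$. If instead the vector in $V_0$ is the argument of the operator, then $Y_0=\frac43\zeta S$. Subtracting the two versions of (15) gives
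$$\tfrac29\,\xi\,j(6\eta+\zeta B)=\eta^2\,ga'_{11}-\xi^2\tau g .$$
The difference of the values at $\zeta=1$, $\eta=\pm i$ is
$$j(B+6)=9\tau g.\tag{16}$$

*(viii) Block $(0,1\to0)$ at second order.* Let $j=h\chi_{11}$. We now know that $f\chi=h$ and $h\chi=j$. Hence
$$fU^{\pm1}=f\pm\tfrac13hk^{-2}\mp\tfrac19jk^{-4}+\cdots.$$
The vector $U_1e$ is killed by $\mathcal N$, and $U_2e$ is killed by $H$. So the factor $U(\xi)$ contributes nothing, and
$$fS_1(p,\cdot)=\frac{2(\eta^3-\zeta^3)}{\eta^2\zeta^2}f(p)h,\qquad fS_2(e,\cdot)=\frac{2\zeta}{3\eta^4}\,j+\frac{j(\xi B-6\eta)}{9\zeta^4}.$$
By (14), the second expression equals $\frac23(\eta-\zeta)\eta^{-2}\zeta^{-2}j$ at the roots in (ii). The terms without $B$ cancel, leaving $h\chi_{11}B=0$.

Repeat this on the background $c'=(1+\frac16B)c$, with $c\in V_1$. By (iii), (iv) and (13), this background preserves $\mathcal N\chi_{10}=0$, leaves $\chi_{11}$ unchanged on $\mathcal N$, and adds $\Gamma(c,\cdot)$ to $h$. Hence $H\chi_{11}B=0$.

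Now (16) gives $g\chi_{11}=\frac32\tau g$ on $H$. The same holds on $H^-$, because $\chi_{11}$ commutes with $A_r$.

**Step 6. The list.** By Step 5 and (13), the linear functions $u=f(q)$, $v$ from $H$ and $w$ from $H^-$ obey a closed system. By non-triangularity they are coordinates on $V$. A shift of $u$ and a Galilean transformation remove $\tau$, leaving
$$u_t=-u_{xxx}+6uu_x+6P(v)_x,\quad v_t=2v_{xxx}-6uv_x+m(w,w)_x,\quad w_t=2w_{xxx}-6(uw)_x .$$
Here $6P=h(v)+\frac12\Gamma(v,v)$. By (13), $m$ takes values in the radical of $\Gamma$. By the definition of $H^-$, the form $h\circ m$ is non-degenerate.

By the definition of $H$, the radical of $\Gamma$ in the $v$-space has dimension at most one, and $h$ is injective on it. So an affine change brings $P$ to the form (a) or (b). If there is no $w$, we have (3).

Otherwise the radical is a line. We may then write $v=(z,y)$ and $P=z+y\cdot y$, with the term $-6(w\cdot w)_x$ in $z_t$ only. Take $K_r$ with $hA_r\ne0$, and call its time $T$.

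By (10), $\kappa$ and $\sigma$ have only a $z$-component. So $u_T,y_T,w_T$ are linear in $q_x$. By (11), $y_T$ and $w_T$ do not contain $u_x$, and $u_T=\text{const}\cdot u_x+\ell(w_x)$ with $\ell\ne0$. The terms quadratic in $(z,y,w)$ in $y_{tT}=y_{Tt}$ and $w_{tT}=w_{Tt}$ give
$$\ell(w_x)\,y_x=c_1(w\cdot w)_{xx},\qquad \big(\ell(w_x)\,w\big)_x=c_2(w\cdot w)_{xx},$$
with constant vectors $c_1,c_2$. The first identity excludes $y$. The second forces $w$ to be a scalar. This is (4), and Theorem 1 is proved. ∎

*Proof of the Corollary.* The operators (7), and (5) for $N\le2$, have the form of [2]. For (3) with $N\ge3$, Lemma 2 fixes $a$ up to a factor. Lemma 1, applied to the principal part, then shows that the weight-four part of any operator (2) is a multiple of that of (5). This part contains terms $qD^{-1}q_x$, which the ansatz of [2] lacks. ∎

Some restriction on $b$ is needed for this list. The coefficient $K=(2w_x,\mathcal Ew,v_x)$ of $8D^{-1}\varphi$ in (7) is a symmetry of (4). Its linear part commutes with the constant part of (7). By Lemma 1, $q_t=F+cK$ has the same recursion operator, and for $c\ne0$ its matrix $b$ has a Jordan block. We have not classified systems in which $a$ or $b$ is singular or non-diagonalizable, such as the Boussinesq system, or systems in which every $A_p$ is nilpotent.

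Gürses and Karasu observed that linear first-derivative terms are essential for type (4,1). Theorem 1 shows that, in the class treated here, exactly one such term survives the equivalences. It is $6v^1_x$ in case (b) and $6v_x$ in (4), and it turns a triangular principal part into a non-triangular system. Any linear term that cannot be reduced to it destroys the recursion operator. An example is the addition of $c_jv^j_x$ to $v^j_t$ in (3), with unequal constants $c_j$.

**References**

1. M. Gürses and A. Karasu, Phys. Lett. A **214**, 21 (1996); J. Math. Phys. **39**, 2103 (1998).
2. M. Gürses and A. Karasu, *Integrable KdV systems: recursion operators of degree four*, arXiv:solv-int/9811013.
3. V. G. Drinfeld and V. V. Sokolov, J. Sov. Math. **30**, 1975 (1985).
4. M. Gürses, A. Karasu and V. V. Sokolov, J. Math. Phys. **40**, 6473 (1999).
5. A. Karasu (Kalkanlı), J. Math. Phys. **38**, 3616 (1997); S. Yu. Sakovich, J. Nonlinear Math. Phys. **6**, 255 (1999).
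6. M. V. Foursov, J. Math. Phys. **44**, 3088 (2003).
7. A. V. Mikhailov, V. Novikov and J. P. Wang, arXiv:2606.25802 (2026).
8. S. I. Svinolupov, Teor. Mat. Fiz. **87**, 391 (1991).
9. V. V. Sokolov and T. Wolf, J. Phys. A **34**, 11139 (2001).
10. T. Tsuchida and T. Wolf, J. Phys. A **38**, 7691 (2005).
11. R. Hirota and J. Satsuma, Phys. Lett. A **85**, 407 (1981).
12. I. M. Gelfand and L. A. Dickey, Funct. Anal. Appl. **10**, 259 (1976).
13. J. A. Sanders and J. P. Wang, J. Differential Equations **147**, 410 (1998).
14. A. V. Mikhailov and V. S. Novikov, J. Phys. A **35**, 4775 (2002).
15. V. E. Zakharov and E. I. Schulman, Physica D **1**, 192 (1980).
16. B. Fuchssteiner, Prog. Theor. Phys. **68**, 1082 (1982).
17. P. J. Olver and V. V. Sokolov, Commun. Math. Phys. **193**, 245 (1998).
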